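\documentclass[11pt,fleqn]{article}

\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{startheorem}{Theorem}

\begin{document}

\title{A Short Proof of the $\log^*$ Bound for Dynamic Weighted Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of sharing a divisible resource among weighted jobs that arrive over time. Each job must always hold a constant fraction of its proportional share, and its allocation should be changed, or \emph{disrupted}, as rarely as possible. Im, Moseley, Munagala and Pruhs showed that $\Theta(\log^* n)$ disruptions per job are necessary and sufficient for $n$ jobs. We give a short, self-contained proof of their theorem.

We first present a policy that keeps one counter per job and is analyzed, for arbitrary weights, by one telescoping sum. It is $6$-approximate and disrupts the $j$th job at most $\log^* j$ times. We then obtain the lower bound by following a single job that consumes little of the resource over its lifetime. The two bounds agree up to an additive constant.
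\end{abstract}

\section{Introduction}

Schedulers in shared computer systems try to give every job a fair share of the resources. These shares move whenever a job arrives, but changing the allocation of a running job is costly. Work on dynamic fair division~\cite{KPS,FPV15,FPV17,IMMP} therefore asks how many changes can be avoided when fairness only has to hold approximately.

We work in the arrival-only model of Im, Moseley, Munagala and Pruhs~\cite{IMMP}. There is one unit of a divisible resource, and $n$ jobs arrive over time and never leave. At time $t$, each job $j$ that is present has an ideal share $I(j,t)$. An online policy gives it an amount $A(j,t)\ge 0$, subject to $\sum_j A(j,t)\le 1$. Job $j$ is \emph{disrupted} at time $t$ if it was already present at time $t-1$ and $A(j,t)\ne A(j,t-1)$.

\begin{definition}
Let $c\ge1$. A policy is $c$-approximate if $A(j,t)\ge I(j,t)/c$ for every time $t$ and every job $j$ present at that time.
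\end{definition}

\subsection{Background and Weighted Fairness}

When all ideal shares are equal, Friedman, Psomas and Vardi~\cite{FPV15} showed that one disruption per arrival is enough for a constant approximation. Under \emph{weighted fairness}, job $j$ comes with a weight $w_j>0$, and
$$I(j,t)=\frac{w_j}{W_t},$$
where $W_t$ is the total weight present at time $t$. One heavy arrival can now shrink every other share by an arbitrary factor, so disruptions are counted per job.

The main theorem of Im et al.~\cite[Theorem~1.2]{IMMP} states that some $O(1)$-approximate policy disrupts each job $O(\log^* n)$ times, and that every deterministic $O(1)$-approximate policy can be forced to make $\Omega(\log^* n)$ disruptions per job on average. Here $\log^* x$ is the least $k\ge0$ with $\tau_k\ge x$, where $\tau_0=1$ and $\tau_{k+1}=2^{\tau_k}$ are the \emph{tower numbers}.

\subsection{Our Results}

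In Section~\ref{sect:proof} we prove that theorem from scratch, in the following explicit form.

\begin{theorem}\label{thm:main}
The following hold for weighted fairness in the arrival-only model.
\begin{enumerate}
\item[(a)] Some deterministic online $6$-approximate policy, which need not know $n$, disrupts the $j$th job to arrive at most $\log^* j$ times.
\item[(b)] For every $n$ there is an $n$-job instance on which any $c$-approximate policy disrupts at least half of the jobs at least $\log^* n-\log^*(8c)-2$ times each.
\end{enumerate}
\end{theorem}

For constant $c$, part (b) gives $\Omega(\log^* n)$ disruptions per job on average. Its instance is fixed in advance, so it also covers offline policies and every run of a randomized policy.

\paragraph{Upper Bound.}
The proof in~\cite{IMMP} first handles instances whose total weight at least doubles at each step. It reduces the general case to these by packing jobs into groups, splitting jobs between consecutive groups, and padding the last group with a fictitious job. A second grouping is used to count disruptions. Our policy needs no reduction or grouping. It leaves a job's share at arrival unrounded, and rounds only the factor by which the total weight has grown since then.

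\paragraph{Lower Bound.}
The proof in~\cite{IMMP} packs the job--time matrix with families of disjoint triangles and finds many disruptions in each triangle. We replace this by one averaging step. Most jobs receive only a constant amount of the resource when their allocations are summed over all time, and each such job that arrives early enough must be disrupted often.

\subsection{Summary and Related Work}

Table~\ref{tab:summary} compares our bounds with those of~\cite{IMMP}, which is the closest earlier work and has the only earlier proof that we know of.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Im et al.~\cite{IMMP} & Theorem~\ref{thm:main} \\
\hline
Approximation factor & $24$ & $6$ \\
Disruptions of job $j$ & $O(\log^* n)$ & at most $\log^* j$ \\
Lower bound, constant $c$ & $\Omega(\log^* n)$ on average & $\log^* n-O(1)$ for half the jobs \\
\hline
\end{tabular}
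\caption{Weighted fairness with arrivals only.}\label{tab:summary}
\end{table}

Several of our ideas come from~\cite{IMMP}: rounding along a tower-like sequence, freezing an allocation once it is negligible, and the instance with doubling weights. So does the observation that an undisrupted job still holds a $1/c$ fraction of its earlier share, which leads there to a recurrence of the same form as~\eqref{eq:gap} below. The telescoping estimate~\eqref{eq:telescope} is classical, and is familiar from the Abel--Dini theorem on series~\cite{Knopp}. We prove everything that we use.

In other models, Friedman et al.~\cite{FPV17} study equal shares with fewer than one disruption per arrival. Li, Li and Li~\cite{LLL} allow one disruption per arrival among jobs with different demands, and show that the best approximation factor is then $\Theta(\log n)$. Bender et al.~\cite{BFFFG} obtain a $\log^*$ bound for a different reallocation problem, in which jobs are scheduled within time windows.

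\section{Weighted Fairness with Arrivals: Proof of Theorem~\ref{thm:main}}\label{sect:proof}

We prove the two parts in turn, restating each before its proof. We assume that job $t$ arrives at time $t$, for $t=1,\dots,n$, so that $W_t=w_1+\dots+w_t$. This loses nothing. Simultaneous arrivals can be fed to the policy one at a time, with only the last allocation put into effect, and skipping intermediate allocations cannot add disruptions.

\subsection{Upper Bound}

\begin{startheorem}[part (a)]
Some deterministic online $6$-approximate policy, which need not know $n$, disrupts job $j$ at most $\log^* j$ times.
\end{startheorem}

\noindent{\bf Intuition.}
Rounding each share up along a tower-like scale would keep disruptions rare, but many small shares could then add up to far more than $1$. Instead we write
$$I(j,t)=\frac{w_j}{W_j}\cdot\frac{W_j}{W_t}$$
and round up only the second factor, to the form $1/T^2$ with $T$ a tower number. The first factors of the jobs rounded to $1/T^2$ add up to only $O(T)$, whatever the weights are. These jobs therefore use $O(1/T)$ of the resource, which is summable over tower numbers.

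\medskip
\noindent{\bf Algorithm Description.}
Job $j$ has a counter $T_j$, which is $1$ when the job arrives. At each time $t\ge j$:
\begin{enumerate}
\item While $T_j<j$ and $W_t/W_j\ge 4^{T_j}$, replace $T_j$ by $2^{T_j}$.
\item Allocate $A(j,t)=\dfrac{w_j}{6\,W_j\,T_j^2}$.
\end{enumerate}

\begin{lemma}\label{lem:fair}
Job $j$ always holds at least $I(j,t)/6$, and it is disrupted at most $\log^* j$ times.
\end{lemma}

\begin{proof}
The inequality $T_j^2\le W_t/W_j$ holds on arrival. It is preserved when $W_t$ grows, and it is preserved by Step~1 because $(2^{T_j})^2=4^{T_j}$. Hence $A(j,t)\ge w_j/(6W_t)$.

The allocation changes only when $T_j$ does. The counter runs through $\tau_0,\tau_1,\dots$ and stops for good once it is at least $j$, so it changes at most $\log^* j$ times.
\end{proof}

It remains to check that the policy stays within the supply.

\begin{lemma}\label{lem:feasible}
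At every time $t$ we have $\sum_{j\le t}A(j,t)\le1$.
\end{lemma}

\begin{proof}
A job with $T_j\ge j$ has $6A(j,t)\le 1/j^2$. For $T\in\{1,2,4,8,\dots\}$, let $S_T$ be the set of the remaining jobs whose counter equals $T$. Suppose that $S_T$ is nonempty, and let $i$ be its earliest job. Since Step~1 stopped with $T_i<i$, we have $W_t/W_i<4^T$. Now $w_i/W_i\le1$, and for $j>i$ we have $w_j/W_j=1-W_{j-1}/W_j\le\ln(W_j/W_{j-1})$. Therefore
\begin{equation}\label{eq:telescope}
\sum_{j\in S_T}\frac{w_j}{W_j}\;\le\;1+\sum_{j=i+1}^{t}\ln\frac{W_j}{W_{j-1}}\;=\;1+\ln\frac{W_t}{W_i}\;\le\;1+T\ln4 .
\end{equation}
Every counter is a power of two, so
$$6\sum_{j\le t}A(j,t)\;\le\;\sum_{j\ge1}\frac1{j^2}+\sum_{T=1,2,4,8,\dots}\frac{1+T\ln4}{T^2}\;=\;\frac{\pi^2}{6}+\frac43+2\ln4 .$$
The right-hand side is less than $5.76$.
\end{proof}

Lemmas~\ref{lem:fair} and~\ref{lem:feasible} prove part (a).

\subsection{Lower Bound}

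\begin{startheorem}[part (b)]
Let $w_j=2^j$ for $j=1,\dots,n$. On this instance, any $c$-approximate policy disrupts at least half of the jobs at least $\log^* n-\log^*(8c)-2$ times each.
\end{startheorem}

\noindent{\bf Overview.}
The \emph{age} of job $j$ at time $t$ is $t-j$. An allocation made at age $a$ must have size $\Omega(2^{-a})$. A job whose total consumption is constant can keep such an allocation for only $O(2^a)$ steps. Its age therefore grows at most exponentially from one disruption to the next.

\begin{proof}
Let $R_j=\sum_{t=j}^n A(j,t)$ be the total consumption of job $j$. Since $\sum_jR_j\le n$, at most $n/4$ jobs have $R_j>4$. Also, at most $n/4$ jobs have lifetime $n-j+1\le n/4$. Fix any job $j$ of neither kind; there are at least $n/2$ such jobs. Let $a_1<\dots<a_d$ be the ages at which it is disrupted, and put $a_0=0$ and $a_{d+1}=n-j+1>n/4$.

Since $W_t<2^{t+1}$, the allocation of job $j$ at age $a_i$ is at least $2^{-a_i}/(2c)$, for $0\le i\le d$. The job keeps this allocation for $a_{i+1}-a_i$ steps, and $R_j\le4$. With $K=8c$, this gives
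\begin{equation}\label{eq:gap}
a_{i+1}\;\le\;a_i+K\,2^{a_i}.
\end{equation}
Put $y_i=a_i+K$. As $K\ge3$, we have $2K+1\le2^K$, and so
$$y_{i+1}\;\le\;a_i+K+K\,2^{a_i}\;\le\;(2K+1)\,2^{a_i}\;\le\;2^{y_i}.$$
Finally, $n<4a_{d+1}\le2^{y_{d+1}}$. Thus $d+2$ exponentiations, starting from $y_0=K$, reach at least $n$. Each exponentiation raises $\log^*$ by at most one, so $\log^* n\le\log^*K+d+2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

We have shown that one counter per job and one averaging step suffice to prove the $\Theta(\log^* n)$ theorem of~\cite{IMMP}. The proof also fixes the leading constant: for each constant $c\ge6$, the optimal worst-case number of disruptions of a job is $\log^* n-O(1)$.

We close with a remark and two questions. The theorem concerns arrivals, and its bound for each job does not carry over to the model in which jobs only depart. To see this, let $c$ be an integer and start with $n=(4c)^r$ jobs of unit weight. When $k$ jobs remain, at least half of them hold at most $2/k$. Keep $k/(4c)$ of these and let all other jobs depart. Each survivor now needs at least $4/k$, so it is disrupted. Repeating this forces any deterministic online $c$-approximate policy to disrupt the last job $r=\log_{4c}n$ times.

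Does an equally short argument determine the optimal \emph{average} number of disruptions with departures only? And with arrivals only, how exactly does the optimal number of disruptions depend on $c$, in particular as $c$ approaches $1$?

\end{document}
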